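\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem*{compression}{Compression Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corrugation}[lemma]{Corrugation Lemma}
\newtheorem{flattening}[lemma]{Flattening Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{singularity}[lemma]{$C^0$--Singularity Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\rk}[1]{\medskip\textbf{#1}\quad}

\title{The compression theorem by a single corrugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Compression Theorem of Rourke and Sanderson says that a normal vector field on $M^m\subset Q^q\times\R$ can be made vertical by an isotopy when $m<q$. We prove it with one explicit corrugation, whose phase is the height function. The isotopy is $C^0$--small and $M$ need not be compact.

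The same corrugation, repeated once for each coordinate function, makes a submanifold flat with respect to a normal plane field. From this we obtain a short self-contained proof of their $C^0$--Singularity Theorem. An example shows that the integrability hypothesis of that theorem cannot be omitted.

\medskip
\noindent\textbf{AMS Classification}\quad 57R25, 57R40, 57R52; 57R42, 57R45

\noindent\textbf{Keywords}\quad Compression, corrugation, isotopy, normal field, singularities
\end{abstract}

\section{Introduction}

All manifolds, maps and homotopies are smooth. As in \cite{III}, a vector field or plane field is \emph{normal} to a submanifold if it is everywhere linearly independent of the tangent space; when a right angle is meant we say \emph{perpendicular}. We say that there is a \emph{small} isotopy with a given property if, for every positive continuous function $\ep$, there is one which keeps each point $x$ within $\ep(x)$ of where it started. This does not depend on the metric.

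Our subject is the following theorem of Rourke and Sanderson \cite{I,II,III}.

\begin{compression}
Let $M^m$ be a submanifold of $Q^q\times\R$, where $m<q$, and let $v$ be a normal vector field on $M$. There is a small isotopy of $M$, accompanied by a deformation of $v$ through normal fields, at the end of which $v$ is the unit vertical field $e$.
\end{compression}

Several proofs are known. The theorem follows from Gromov's work on directed embeddings \cite[2.4.5]{Gr}, which uses convex integration; see also Spring \cite{Sp}. Rourke and Sanderson proved it by flowing along a vector field \cite{I} and again by repeated rippling \cite{II}. Eliashberg and Mishachev have approaches by wrinkling \cite{EM1} and by holonomic approximation \cite{EM2}. The global flow argument \cite[2.1]{I} is short, but may carry $M$ a long way. The version with a small isotopy takes considerably more work \cite[section 4]{I}.

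The proof given here reaches that version in one move, with no flow, triangulation or iteration. If the segment from $v$ to $e$ never meets the tangent space of $M$, we can simply slide $v$ along it. So we want the class of $e$ in the normal bundle to avoid the ray opposite to $v$. Corrugating $M$ adds to this class a rapidly oscillating vector of mean zero. We choose the oscillation to lie on a paraboloid wide enough to enclose the ray, and this comes down to the single inequality (\ref{wide}) below. The height function serves as the phase over the whole of $M$, because at its critical points there is nothing to correct.

We also treat the $C^0$--Singularity Theorem \cite[section 5]{III}, which extends the Compression Theorem to plane fields having tangencies with $M$. In \cite{III} it is deduced from the Normal Deformation Theorem \cite[4.7]{I}. We replace that input by a short computation with the same corrugation. Nothing is quoted from the papers above. We use only textbook facts \cite{Hi}: embedding in Euclidean space, tubular neighbourhoods, and the openness of embeddings and density of Morse functions in the strong topology.

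Several of the ingredients are borrowed. Corrugations, and their use one after another to lengthen tangent vectors, go back to Nash and Kuiper \cite{Na,Ku}. Ours is a variant of Thurston's figure-eight corrugation \cite{Le}, whose velocity runs along a parabola, and we write it in the manner of Theilli\`ere \cite{Th}. Making $v$ perpendicular and attending first to the horizontal tangent planes comes from \cite{I}. Alternately flattening and turning through a small angle is the scheme of \cite{II} and \cite{EM2}. The induction over strata, and the role of integrability in it, are from \cite{III}. What we add is the one-step argument of section 3 and the explicit flattening of section 4.

The corrugation is constructed in section 2 and the Compression Theorem is proved in section 3. Sections 4 and 5, which are independent of section 3, deal with plane fields and with singularities.

\section{Corrugations}

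Let $W^w$ be a manifold without boundary, embedded as a closed subset of $\R^k$, and let $r$ be the nearest point retraction of a neighbourhood onto $W$. All tangent vectors are regarded as vectors in $\R^k$.

Let $f\colon M^m\to W$ be an embedding and let $\xi$ be a normal $n$--plane field along it, with $m+n<w$. Write $\eta$ for the orthogonal complement of $df(TM)\oplus\xi$ in $TW$. The map $(x,\zeta)\mapsto r(f(x)+\zeta)$ embeds a neighbourhood of the zero section of $\xi\oplus\eta$ in $W$; we call this \emph{the tube}. A sufficiently small section $s$ of $\xi\oplus\eta$ therefore defines an isotopy
\[
f_\tau=r(f+\tau s),\qquad 0\le\tau\le1 .
\]

\begin{corrugation}\label{corr}
There is a continuous function $B$ on $M$ with the following property. Let $u,\rho$ be functions on $M$, let $V$ be a section of $\xi$, and let $\delta$ be a positive continuous function. Then there are sections $c$ of $\eta$ and $s$ of $\xi\oplus\eta$, with $|c|\le B$ and $|s|<\delta$, such that $f_\tau$ is an isotopy and
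\[
|df_\tau-df-\tau\gamma\,du|<\delta,\qquad\text{where}\quad \gamma=\rho c+(|c|^2-1)V .
\]
The section $s$ vanishes wherever $\rho$ and $V$ both do.
\end{corrugation}

\begin{proof}
Since $\eta$ has positive rank, it has a locally finite sequence of compactly supported sections $\eta_j$ with no common zero. Normalise them so that $\sum|\eta_j|^2=2$, and put $B=\sum|\eta_j|$. For frequencies $0=N_0<N_1<N_2<\cdots$ to be chosen, put
\[
c=\sum_{j\ge1}\cos(N_ju)\,\eta_j .
\]
The normalisation removes the constant term from $|c|^2-1$:
\[
|c|^2-1=\tfrac12\sum_j|\eta_j|^2\cos(2N_ju)+\sum_{i<j}\langle\eta_i,\eta_j\rangle\big(\cos(N_j+N_i)u+\cos(N_j-N_i)u\big).
\]
Hence $\gamma$ is a locally finite sum $\sum\cos(Nu)\,\sigma$, in which each $N$ is positive and each $\sigma$ is a compactly supported section of $\xi\oplus\eta$ not depending on the frequencies. Define
\[
s=\sum\frac{\sin Nu}{N}\,\sigma,\qquad\text{so that}\qquad ds-\gamma\,du=\sum\frac{\sin Nu}{N}\,d\sigma .
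\]
Only finitely many terms have $j$ as their largest index, and they all have $N\ge N_j-N_{j-1}$. Given a positive continuous function $\delta'$, take $N_j-N_{j-1}$ so large that these terms contribute less than $2^{-j}\delta'$ to each of the two sums. Then $|s|<\delta'$ and $|ds-\gamma\,du|<\delta'$.

Finally $df_\tau=dr_{f+\tau s}(df+\tau\,ds)$. Here $dr_f$ is the identity on $TW$, and $\gamma$ is locally bounded independently of the frequencies. So the lemma holds when $\delta'$ is small enough.
\end{proof}

\rk{Remarks}(1)\quad If $M$ is compact and $\eta$ has a unit section $\nu$, one frequency is enough, and we get the figure eight
$s=\frac1N\big(\sqrt2\,\rho\sin(Nu)\,\nu+\frac12\sin(2Nu)\,V\big)$.

(2)\quad Suppose that $M$ has no boundary and that $\rho,V$ are supported in a compact set $A$. Then $f_\tau$ extends to a small ambient isotopy, compactly supported in any given neighbourhood of $f(A)$. To see this, take the vector field on the tube which equals $s(x)$ on the fibre over $x$, multiply it by a fixed cut-off function equal to $1$ near $f(A)$, and integrate.

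\section{Compression}

\begin{proof}[Proof of the Compression Theorem]
Take $W=Q\times\R\subset\R^{k-1}\times\R$, so that $e$ is the last basis vector. (If $Q$ has boundary, see the remark below.) Let $f$ be the inclusion of $M$ and let $h\colon M\to\R$ be the height.

After a $C^1$--small vertical isotopy, $h$ is a Morse function. Deform $v$ linearly to its perpendicular component and scale it to unit length. At a critical point of $h$ the vector $e$ is also perpendicular to $M$, and the perpendicular unit vectors form a sphere $S^{q-m}$, which is connected. The critical points are isolated, so by turning $v$ near each of them we may assume that $v=e$ at every critical point.

Let $\xi=\R v$, let $\eta$ be as in section 2, and decompose $e$ orthogonally along $M$:
\[
e=X+av+b,\qquad X\in TM,\quad a\in\R,\quad b\in\eta .
\]
Then $dh(X)=|X|^2$. The field $X$ vanishes only at the critical points, and there $a=1$ and $b=0$. So we can choose a function $\lambda$ on $M$ which is zero near the critical points and satisfies
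\begin{equation}\label{wide}
a+\lambda^2-|b|^2>0
\end{equation}
everywhere. Apply lemma \ref{corr} with
\[
u=h,\qquad \rho=-\lambda/|X|^2,\qquad V=\lambda^2v/|X|^2 ,
\]
where $\rho$ and $V$ are zero near the critical points. Carry $v$ along the resulting isotopy as $v_\tau=dr_{f+\tau s}(v)$. This field is non-zero and tangent to the fibres of the tube, so it is normal to $f_\tau(M)$. We claim that, for small $\delta$, all the fields $(1-t)v_1+te$, $0\le t\le1$, are normal to $f_1(M)$. This will prove the theorem.

The derivative $df_1$ is within $\delta$ of $L=df+\gamma\,dh$. Since $\gamma$ lies in $\xi\oplus\eta$, the map $L$ is injective and its image is a complement to $\xi\oplus\eta$. Modulo this image, $e$ is equal to
\[
Z=e-L(X)=(b+\lambda c)+\big(a+\lambda^2-|\lambda c|^2\big)v\ \in\ \eta\oplus\xi .
\]
If the first term vanishes then $|\lambda c|=|b|$, and the coefficient of $v$ is positive by (\ref{wide}). Thus $(1-t)v+tZ$ is never zero, which says that $(1-t)v+te$ is independent of the image of $L$.

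This calculation is valid at $x$ for every vector $c\in\eta_x$. Over a compact subset of $M$, the triples $(x,c,t)$ with $|c|\le B(x)$ form a compact set which does not depend on $\delta$. So if the function $\delta$ is small enough, independence persists when $L$ and $v$ are replaced by $df_1$ and $v_1$. This is the claim.
\end{proof}

\rk{Remark}Suppose that $Q$ has boundary and that $M$ meets $\partial Q\times\R$ transversely, in all or part of $\partial M$. Embed $Q$ in a half-space so that it is a product near the boundary, with collar coordinate $y$. In the preliminary isotopy, use collars to give $M$ the form $(x,y)\mapsto(g(x),y,h_0(x)+y^2)$ near $\partial Q\times\R$, with $h_0$ a Morse function. Vectors perpendicular to $M$ at points of $\partial Q\times\R$ are then tangent to $\partial Q\times\R$. So the tube and the corrugation respect the boundary, and the proof is unchanged.

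\section{Plane fields}

In this section $S$ is a submanifold of $W^w$ without boundary, $K\subset S$ is compact, and $\dim S+n<w$. Plane fields have rank $n$ and are defined on an open set $U\supset S$. They need not be integrable.

\rk{Definition}A submanifold is \emph{flat} with respect to $\xi$ at a point if each non-zero tangent vector there makes an angle greater than $\pi/4$ with $\xi$.

\begin{flattening}\label{flat}
Suppose that $\xi$ is normal to $S$. There is a small ambient isotopy, compactly supported in any given neighbourhood of $K$, which keeps $S$ normal to $\xi$ and finishes with $S$ flat along the image of $K$.
\end{flattening}

\begin{proof}
Let $f_0$ be the inclusion of $S$, with coordinates $u_1,\dots,u_k$ in the standard basis $e_1,\dots,e_k$ of $\R^k$. Let $P(y)$ be orthogonal projection of $\R^k$ onto $\xi_y$. We construct embeddings $f_1,\dots,f_k$, and write $df_i=\alpha_i+\beta_i$ with $\alpha_i=P(f_i)\,df_i$. Normality means that $\beta_i$ is injective, and flatness that $|\alpha_i|<|\beta_i|$ on non-zero vectors.

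Fix a function $\chi$ on $S$, equal to $1$ on $K$, with compact support in the given neighbourhood. Suppose that $f_{i-1}$ is normal to $\xi$. Let the constant $B_i$ bound, on the support of $\chi$, the function $B$ which lemma \ref{corr} provides for $f_{i-1}$. Put $V_i=P(f_{i-1})e_i$, and obtain $f_i$ and a section $c_i$ by corrugating $f_{i-1}$ with
\[
u=u_i,\qquad\rho=2kB_i\chi,\qquad V=\chi V_i .
\]
By remark (2) of section 2 this is done by a small ambient isotopy. During the isotopy the component of the derivative perpendicular to $\xi$ is as close as we please to $\beta_{i-1}+\tau\rho c_i\,du_i$. The two terms are orthogonal, so normality is preserved.

Now evaluate all forms on a unit vector tangent to $S$ at a point of $K$. Write $\approx$ for equality up to an error which can be made uniformly as small as we please by the successive choices of $\delta$. Then
\[
\alpha_i\approx\alpha_{i-1}+(|c_i|^2-1)V_i\,du_i,\qquad
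|\beta_i|^2\approx|\beta_{i-1}|^2+\big(2kB_i|c_i|\,du_i\big)^2 .
\]
Also $\alpha_0=\sum P(f_0)e_i\,du_i\approx\sum V_i\,du_i$, because each $f_{i-1}$ is close to $f_0$. When we sum over $i$, therefore, $\alpha_0$ cancels:
\[
\alpha_k\approx\sum_{i=1}^k|c_i|^2V_i\,du_i,\qquad
|\beta_k|^2\approx|\beta_0|^2+\Lambda^2,\qquad\text{where}\quad
\Lambda=\Big(\sum_{i=1}^k\big(2kB_i|c_i|\,du_i\big)^2\Big)^{1/2}.
\]
Since $|V_i|\le1$ and $|c_i|\le B_i$, each term of the first sum has length at most $\Lambda/(2k)$. By compactness $|\beta_0|\ge\mu$ for some constant $\mu>0$. Make the two errors less than $\mu/4$ and $\mu^2/2$ respectively. Then $|\beta_k|$ exceeds both $\Lambda$ and $\mu/2$, and so $|\alpha_k|\le\Lambda/2+\mu/4<|\beta_k|$.
\end{proof}

\rk{Definitions}A homotopy of plane fields $\xi_t$, $0\le t\le1$, is \emph{stationary near} a set if $\xi_t=\xi_0$ for all $t$ on a fixed neighbourhood of that set. Suppose that $\xi_t$ is stationary near a set $C\subset U$, closed in $W$ and possibly empty. An ambient isotopy is \emph{admissible} if it is small and has compact support which misses $C$ and lies in a prescribed neighbourhood of $K$ in $U$. The pull-back of $\xi$ by a diffeomorphism $\phi$ is written $\phi^*\xi$.

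\begin{proposition}\label{follow}
If $\xi_0$ is normal to $S$, there is an admissible isotopy $\phi_t$ such that $\phi_t^*\xi_t$ is normal to $S$ along $K$ for every $t$.
\end{proposition}

\begin{proof}
We must keep $\phi_t(S)$ normal to $\xi_t$ along $\phi_t(K)$. Let $O$ be an open neighbourhood of $C$ on which $\xi_t=\xi_0$. Write $K$ as a union of compact sets $K'\subset O$ and $K''\subset W-C$. All supports will lie in the interior of a compact neighbourhood $D$ of $K''$, which misses $C$ and lies in the prescribed neighbourhood. All moves will be small enough to keep $K'$ in $O$. Choose $0=t_0<\dots<t_p=1$ so that, over $D$, each non-zero vector of $\xi_t$ makes an angle less than $\pi/4$ with $\xi_{t_j}$ when $t_j\le t\le t_{j+1}$.

Suppose that we have reached time $t_j$, and use the same names for $S,K,K',K''$ in their current positions. A neighbourhood of $K$ in $S$ is normal to $\xi_{t_j}$. Lemma \ref{flat} gives an isotopy which flattens this neighbourhood along $K''$ with respect to $\xi_{t_j}$. By compactness, every stage of it is normal along $K$ to $\xi_t$ for all $t$ in some interval $[t_j,t_j+\kappa]$, where $0<\kappa<t_{j+1}-t_j$. Perform the isotopy in the interior of this interval, and then wait until $t_{j+1}$. While we wait, normality holds along $K'$ because $\xi_t$ does not move there, and along $K''$ by comparison of angles.
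\end{proof}

\rk{Addendum}For compact $M$, take $K=M$ and let $S$ be $M$ with an open collar attached to its boundary. Then $\xi_t|\phi_t(M)$ is a normal field throughout, so we have an isotopy of $M$ and normal plane field from $\xi_0$ to $\xi_1$, as in the Normal Deformation Theorem \cite[4.7]{I}. The multi-compression theorem \cite[4.5]{I} follows. Indeed, suppose that $M\subset Q^q\times\R^n$ has a normal $n$--frame and $m<q$. The space of $n$--frames in $\R^{q+n}$ is $(q-1)$--connected. So the frame, extended over a tubular neighbourhood, is homotopic to the standard frame of $\R^n$, and we apply the proposition to the planes spanned by this homotopy.

\section{Prescribing singularities}

\rk{Definitions}Following \cite{III}, a \emph{weak stratification} of a set $M\subset W$ is a chain of closed subsets $M=S_0\supset S_1\supset\dots\supset S_{l+1}=\emptyset$ whose successive differences, the \emph{strata}, are submanifolds of $W$. A plane field has \emph{regular singularities} on $M$ if it is normal to all the strata of some weak stratification.

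\begin{singularity}\label{sing}
Let $M^m$ be a submanifold of $W^w$, closed as a subset, and let $m+n<w$. Let $\xi_t$ be a homotopy of integrable $n$--plane fields on an open neighbourhood $U$ of $M$, and suppose that $\xi_0$ has regular singularities on $M$. Then there is a small ambient isotopy $\Phi_t$, supported in $U$, such that $\Phi_t^*\xi_t$ is stationary near $M$. In particular $\Phi_1$ carries $\xi_0|M$ to $\xi_1|\Phi_1(M)$.

If $\xi_t$ is already stationary near a set $C\subset U$, closed in $W$, then $\Phi_t$ can be taken to be the identity near $C$.
\end{singularity}

If $M$ is not closed, one replaces $W$ by an open subset in which it is; see comment (2) below. Integrability enters only through the following form of the uniqueness of tubular neighbourhoods, in which the notation is that of section 4.

\begin{lemma}\label{tube}
Suppose that every $\xi_t$ is integrable and normal to $S$ along $K$. Then there is an admissible isotopy $\psi_t$ such that $\psi_t^*\xi_t$ is stationary near $C\cup K$.
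\end{lemma}

\begin{proof}
Shrink $S$ around $K$ so that every $\xi_t$ is normal to it, and let $\eta_t$ be the orthogonal complement of $TS\oplus\xi_t$ in $TW$. Over $S$, parallel transport in $t$ (for the connections induced from $\R^k$) gives isomorphisms $\xi_0\to\xi_t$ and $\eta_0\to\eta_t$, written $a\mapsto a_t$ and $b\mapsto b_t$. They are the identity where the homotopy is stationary. Let $P_t$ be orthogonal projection onto $\xi_t$, and let $\exp^t$ be the exponential map of the leaves of $\xi_t$ in their induced metrics. For $(x,a,b)$ near the zero section of $(\xi_0\oplus\eta_0)|S$ put
\[
E_t(x,a,b)=\exp^t_y\big(P_t(y)a_t\big),\qquad\text{where}\quad y=r(x+b_t).
\]
On the zero section this is the inclusion of $S$, and its derivative there is the isomorphism $(Y,a,b)\mapsto Y+a_t+b_t$. So it embeds a neighbourhood of $K$, which can be chosen independently of $t$. It sends each disc on which $x$ and $b$ are constant into a leaf of $\xi_t$.

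Hence $\theta_t=E_tE_0^{-1}$ is an isotopy of a neighbourhood of $K$ in $W$ with $\theta_t^*\xi_t=\xi_0$. Its velocity field vanishes on $K$ and on an open neighbourhood $G$ of $K\cap C$. Multiply this field by a function with values in $[0,1]$ which equals $1$ near $K$ and is supported in a thin compact neighbourhood of $K$ missing $C-G$. The result vanishes near $C$, and is as small as we please because the field vanishes on $K$. Its flow $\psi_t$ is therefore admissible, and agrees with $\theta_t$ near $K$.
\end{proof}

\begin{proof}[Proof of theorem \ref{sing}]
By counting the boundaries of strata as further strata, we may assume that no stratum has boundary. Let $K$ be a compact subset of a stratum. Proposition \ref{follow}, followed by lemma \ref{tube} applied to $\phi_t^*\xi_t$, gives the following step.
\begin{itemize}
\item[$(*)$] A homotopy which is stationary near a closed set $C$ becomes stationary near $C\cup K$ when pulled back by a suitable admissible isotopy $\phi_t\psi_t$.
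\end{itemize}
Pulling back preserves integrability and leaves $\xi_0$ unchanged, so the step can be repeated.

By downward induction on $i$, it is enough to make the homotopy stationary near $C\cup S_i$, given that it is stationary near $C\cup S_{i+1}$. Choose a closed neighbourhood $C'$ of $C\cup S_{i+1}$ near which it is still stationary. The set $S_i-\operatorname{int}C'$ is closed in $W$ and lies in one stratum. Write it as a union of compact sets $K_1,K_2,\dots$ having neighbourhoods in $U$ which form a locally finite family in $W$. Apply $(*)$ to each $K_j$ in turn, with support in its neighbourhood and with $C'\cup K_1\cup\dots\cup K_{j-1}$ as the closed set. Given $\ep\le1$, make the $j$th step so small that it changes the composite isotopy by less than $2^{-j}\ep$.

Near any point the composites are eventually constant. Their limit $\Phi_t$ is thus a smooth family of injective local diffeomorphisms, within $\ep$ of the identity. Each $\Phi_t$ is proper and maps each component of $W$ into itself, so it is a diffeomorphism. By local finiteness $\Phi_t$ is the identity near $C'$, and $\Phi_t^*\xi_t$ is stationary near $C'\cup\bigcup K_j$, which contains $C\cup S_i$.
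\end{proof}

\rk{Addenda}The proof applies to any closed weakly stratified set whose strata are normal to $\xi_0$ and have dimension less than $w-n$.

It also gives the parametrised version of \cite{III}, in which the data depend on a point of a manifold $T$ and the stratifications are locally trivial over $T$. Work in $W\times T$, where the strata submerse onto $T$. Let $r$ act on the first factor, and take tangent spaces, orthogonal complements and differentials within the slices $W\times\{z\}$. Sections 2, 4 and 5 make no use of general position, so their formulae and estimates apply as they stand, and all the isotopies they produce preserve the slices.

\rk{Comments}

(1)\quad It is left open in \cite{III} whether integrability is necessary. The hypothesis cannot be omitted. In $\R^5$, with coordinates $x,y,z_1,z_2,z_3$, let
\[
M=\{(x,y,x^2-y^2,2xy,0)\},\qquad \xi_t=\operatorname{span}(\partial_x,\ \partial_y+tx\,\partial_{z_1}).
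\]
The field $\xi_0$ equals $TM$ at the origin and is normal to $M$ elsewhere, so it has regular singularities. Suppose that a diffeomorphism $\Phi$ carries $\xi_0|M$ to $\xi_1|\Phi(M)$. The form $\omega=dz_1-x\,dy$ annihilates $\xi_1$, so the restriction of $\Phi^*\omega$ to $M$ is $\sum g_i\,d(z_i|M)$ for some functions $g_i$. Its exterior derivative vanishes at the origin, since each $d(z_i|M)$ does. But $d\Phi(T_0M)$ is a plane of $\xi_1$, and $d\omega=-dx\wedge dy$ is non-zero on every such plane. So no such $\Phi$ exists.

(2)\quad For the isotopy to be ambient in $W$, one does need $M$ to be closed. Let $M$ be a sequence in $\R^2$ converging to a point $p\notin M$, and let $U$ be a union of disjoint discs around its points. Let the line field $\xi_0$ be horizontal and vertical on alternate discs, and let $\xi_1$ be horizontal. The derivative of $\Phi_1$ at $p$ would have to send both axes into the same line.

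\end{document}
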